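\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{cyr}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{cyr}{"58}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbf P}
\newcommand{\bfA}{\mathbf A}
\newcommand{\Gm}{\mathbf G_m}
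\newcommand{\cO}{\mathcal O}
\newcommand{\ol}{\overline}
\newcommand{\etBr}{\textup{\'et},\Br}

\begin{document}
\title{The Hasse principle with one prime of bad reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every number field $k$ and every prime $p$, we show that the Hasse
principle fails for smooth projective schemes over $\cO_k[1/p]$.
We construct three kinds of counterexamples: curves, geometrically rational
varieties, and varieties with nonempty \'etale Brauer--Manin set.
In particular, the Hasse principle holds for all smooth projective curves
over $\ZZ[1/N]$ if and only if $N=1$.
The question for higher-dimensional schemes over $\ZZ$ itself remains open.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We fix a number field $k\subset\ol\QQ$ and a prime number $p$, and put
$R=\cO_k[1/p]$.

Let $X$ be a smooth projective geometrically integral $k$-variety. The Brauer
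groups of $X$ and of its finite \'etale covers cut out sets
\[
X(k)\subseteq X(\bfA_k)^{\etBr}\subseteq X(\bfA_k)^{\Br}\subseteq X(\bfA_k).
\]
One says that $X$ \emph{violates the Hasse principle} if the first set is
empty and the last one is not.

The classical counterexamples, such as Selmer's cubic $3x^3+4y^3+5z^3=0$,
have several primes of bad reduction. Poonen \cite{PoonenCurves} proved that
over every global field some curve violates the Hasse principle. Skorobogatov
\cite{Sko} found a variety with $X(k)=\emptyset$ and
$X(\bfA_k)^{\Br}\ne\emptyset$, and Poonen \cite{PoonenInsuff} found one with
$X(k)=\emptyset$ and $X(\bfA_k)^{\etBr}\neq\emptyset$. Further examples of
the last kind are due to Harpaz and Skorobogatov \cite{HS}, to
Colliot-Th\'el\`ene, P\'al and Skorobogatov \cite{CTPS}, and to Smeets
\cite{Smeets}. In these constructions the set of bad primes is not prescribed
in advance.

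This leads to the following problem: \emph{over which rings of $S$-integers
does the Hasse principle fail for smooth projective schemes?} For the ring
$\ZZ$ it was raised by Dalawat \cite{Dalawat}, as a variant of a question of
Poonen. Prescribing the bad primes is a severe restriction. By Faltings
\cite{Faltings} there are only finitely many curves of each genus $g\geq2$
with good reduction outside $S$, so one cannot take a general member of a
family, or twist by an auxiliary prime. By Fontaine \cite{Fontaine} and
Abrashkin \cite{Abrashkin} there is no curve of positive genus over $\ZZ$.
Bernasconi, Martin and Patakfalvi \cite{BMP} give a recent account of smooth
projective $\ZZ$-schemes. For special primes $p$, such as $571$, one gets a
counterexample over $\ZZ[1/p]$ from an elliptic curve of conductor $p$ with
nontrivial Tate--Shafarevich group. We know of no earlier construction that
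applies to every $p$.

Here we solve the problem whenever some prime number is invertible in the
ring. Over $\QQ$ this covers every ring of $S$-integers other than $\ZZ$.
We do not settle the case of $\ZZ$.
Section \ref{prelim} collects the facts that we need on covers and
compactifications over $R$. Curves are constructed in Section \ref{curves},
and torsors under tori in Section \ref{tori}. In Section \ref{insuff} we
spread these torsors out over a curve so that their Brauer--Manin obstruction
disappears. Section \ref{integers} explains why none of the three
constructions has an analogue over $\ZZ$.

Let us call an $R$-scheme \emph{good} if it is smooth and projective with
geometrically integral fibres. Our results are the following.

\begin{thm}[Theorem \ref{thm_curve}]
There is a good curve over $\ZZ[1/p]$ which has points over all completions
of $\QQ$ and has no $k$-point.
\end{thm}

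\begin{thm}[Theorems \ref{thm_toric} and \ref{thm_insuff}]
There are good $R$-schemes $X_1$ and $X_2$ violating the Hasse principle such
that
\begin{enumerate}[\upshape (i)]
\item $X_1$ has geometrically rational fibres and
$X_1(\bfA_k)^{\Br}=\emptyset$;
\item $X_2(\bfA_k)^{\etBr}\neq\emptyset$.
\end{enumerate}
\end{thm}

\begin{cor}[Corollary \ref{cor_N}]
Let $N\geq1$. The Hasse principle holds for all good curves over $\ZZ[1/N]$
if and only if $N=1$.
\end{cor}

Since no auxiliary prime is available, we let the degree of a cyclic
$p$-power cover of $\PP^1$ grow, and make all choices $p$-adically. The
twists are chosen so that a prime $\ell\neq p$ either does not see the twist,
or is so close to $\pm1$ in $\ZZ_p$ that a totally ramified point is defined
over $\QQ_\ell$. Rational points are then excluded by applying Faltings'
theorem to a fixed intermediate cover, in the spirit of Darmon and Granville
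\cite{DG}.

\section{Obstructions, covers and compactifications}\label{prelim}

\subsection{Points and obstructions}
Rational points, adelic points and Brauer groups of an $R$-scheme always
refer to its generic fibre. We write $\Br X/\Br k$ for the cokernel of
$\Br k\to\Br X$. The set $X(\bfA_k)^{\Br}$ consists of the adelic points
$(x_v)$ with $\sum_v\inv_v\alpha(x_v)=0$ for all $\alpha\in\Br X$. An adelic
point lies in $X(\bfA_k)^{\etBr}$ if, for every torsor $Z\to X_k$ under a
finite $k$-group, it lifts to $Z_\sigma(\bfA_k)^{\Br}$ for some twist
$Z_\sigma$ of $Z$.

By purity, a Brauer class on a proper $k$-variety pulls back, along any
rational map from a smooth $k$-variety $W$, to an element of $\Br W$.

For a number field $L$, let $\mu(L)$ be its group of roots of unity and put
\[
L^\flat=(L^\times/\mu(L))\otimes_\ZZ\ZZ_p .
\]
This is a free $\ZZ_p$-module, which we write additively. In particular
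$\bigcap_m p^mL^\flat=0$.

\subsection{Covers of $p$-power degree}
Let $C$ be a good $R$-curve, let $B\subset C$ be a closed subscheme which is
finite \'etale over $R$, and put $U=C\setminus B$. Let $A$ be a finite
\'etale commutative $R$-group of $p$-power order. For $\theta\in H^1(U,A)$,
let $C_\theta$ be the normalization of $C$ in the corresponding torsor.

\begin{lemma}\label{lem_cover}
The curve $C_\theta$ is smooth and projective over $R$. It is good if the
inertia groups at the points of $B(\ol\QQ)$ generate $A(\ol\QQ)$. Moreover,
for any field $L\supseteq k$:
\begin{enumerate}[\upshape (i)]
\item a point $x\in U(L)$ lifts to $C_\theta(L)$ if and only if
$\theta(x)=0$;
\item a point of $B(L)$ whose inertia group is all of $A(\ol\QQ)$ lifts to
$C_\theta(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The order of $A$ is invertible in $R$. By Abhyankar's lemma
\cite[XIII, \S5]{SGA1}, \'etale locally near $B$ the cover is a disjoint
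union of covers $z^e=t$, where $t$ is an equation of $B$. As $B$ is \'etale
over $R$, the function $t$ is a relative coordinate on $C$, so $z$ is one on
$C_\theta$. If the inertia groups generate, the geometric generic fibre is
connected, and then so are all geometric fibres. Statement (i) is clear. In
(ii) there is exactly one geometric point above the given point, so it is
defined over $L$.
\end{proof}

If $A=\mu_{p^m}$ and $\theta$ is the Kummer class of $\prod f_j^{a_j}$ with
$a_j\in\ZZ_p$, then the inertia group at $b$ is all of $\mu_{p^m}$ exactly
when $\sum a_j\ord_b f_j\in\ZZ_p^\times$. We shall also use that a cyclic
cover of $\PP^1$ of degree $p$ with at least six branch points has genus at
least $2$. By \cite{Faltings} it has finitely many $k$-points.

\subsection{Compactifications of torsors under tori}
Let $T$ be an $R$-torus with character lattice $\hat T$, and let $Y$ be a
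$T$-torsor over $R$. The following facts are standard.

\begin{lemma}\label{lem_compact}
There is a good $R$-scheme $\ol Y$ containing $Y$ as an open subscheme, whose
geometric fibres are toric varieties. If a finite \'etale $R$-group acts
compatibly on $T$ and $Y$, we may assume that the action extends to $\ol Y$.
Furthermore:
\begin{enumerate}[\upshape (i)]
\item if $Y(k)=\emptyset$, then $\ol Y(k)=\emptyset$;
\item if $T_k$ splits over a finite Galois extension with group $G$, then
$\Br\ol Y/\Br k$ embeds in the finite group $H^2(G,\hat T)$;
\item there is an injection $\Br\ol Y/\Br k\hookrightarrow H^2(k,\hat T)$
which is functorial in the pair $(T,Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{CTHS}, every finite group of automorphisms of a lattice preserves
some smooth projective fan. Apply this to the group generated by the Galois
action and the given action. The toric scheme of the fan descends to $R$
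together with a $T$-linearized ample line bundle, and we let $\ol Y$ be its
twist by $Y$.

A $k$-point of the smooth variety $\ol Y_k$ gives a $k((t))$-point of $Y$.
Since $H^1(k,T)\to H^1(k((t)),T)$ is injective, (i) follows. We have
$\Br\ol Y_{\ol\QQ}=0$, so $\Br\ol Y/\Br k$ embeds in
$H^1(G,\Pic\ol Y_{\ol\QQ})$. The exact sequence
\[
0\to\hat T\to D\to\Pic\ol Y_{\ol\QQ}\to0,
\]
where $D$ is the permutation module of boundary divisors, gives (ii).
Finally $\Pic Y_{\ol\QQ}=0$ and
$\ol\QQ[Y]^\times/\ol\QQ^\times=\hat T$. Thus $\Br\ol Y$ is a subgroup of
$H^2(k,\ol\QQ[Y]^\times)$, which gives (iii).
\end{proof}

\section{Curves with one bad prime}\label{curves}

\begin{thm}\label{thm_curve}
There is a good curve $D$ over $\ZZ[1/p]$ with $D(\bfA_\QQ)\neq\emptyset$
and $D(k)=\emptyset$.
\end{thm}

In this section Lemma \ref{lem_cover} is applied over the base $\ZZ[1/p]$.
For $p\ne3$ we twist by a real unit. This uses a nontrivial even Dirichlet
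character of $p$-power conductor with values in $\ZZ_p^\times$. There is none
for $p=3$, and that case needs a different construction.

\subsection{The case $p\neq3$}
If $p\geq5$, let $\psi=\omega^{-2}$, where
$\omega:(\ZZ/p)^\times\to\ZZ_p^\times$ is the Teichm\"uller character. If
$p=2$, let $\psi$ be the character of $\QQ(\sqrt2)$. Let $\zeta$ be a
primitive $p^s$-th root of unity, and put
\[
\eta=\zeta+\zeta^{-1},\qquad F=\QQ(\eta),\qquad \Delta=\Gal(F/\QQ).
\]
We choose $s\geq3$ so large that $n=[F:\QQ]>\max(5,[k:\QQ])$, and regard
$\psi$ as a nontrivial character of $\Delta$.

Let $B\subset\PP^1_{\ZZ[1/p]}$ be the zero scheme of the minimal polynomial
of $\eta$, and let $U$ be its complement. Then $B\cong\Spec\cO_F[1/p]$ is
finite \'etale over $\ZZ[1/p]$, and $B(k)=\emptyset$. Consider the torus
$T=(\Res_{\cO_F[1/p]/\ZZ[1/p]}\Gm)/\Gm$. Since $2-\eta$ is a unit of
$\cO_F[1/p]$, there is a morphism
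\[
j:U\to T,\qquad j(t)=\frac{t-\eta}{2-\eta}.
\]
It is defined also at $t=\infty$, because we have divided by $\Gm$, and
$j(2)=1$.

Over a field containing $F$, a point of $T$ is a tuple
$(x_\sigma)_{\sigma\in\Delta}$ up to scaling. Put
$N_m=\mu_{p^m}\otimes\psi$. As $\sum_\sigma\psi(\sigma)=0$, the formula
$(x_\sigma)\mapsto\prod x_\sigma^{\psi(\sigma)}$ defines a Galois-equivariant
map $T[p^m]\to N_m$. Composing it with the Kummer map, we obtain for every
$\ZZ[1/p]$-scheme $V$ a homomorphism
\[
\delta_m:T(V)\to H^1(V,N_m).
\]
These maps are compatible as $m$ varies. Over a field $L\supseteq F$ we have
\begin{equation}\label{eq_delta}
\delta_m(x)=\prod_\sigma x_\sigma^{\psi(\sigma)}\in L^\times/L^{\times p^m}.
\end{equation}

Now take $L=kF$, and for $x\in T(L)$ put
$[x]=\sum_\sigma x_\sigma\otimes\psi(\sigma)\in L^\flat$. By Dirichlet's unit
theorem, $\cO_F^\times\otimes\QQ$ is the regular representation of $\Delta$
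minus the trivial one. Hence there is $\varepsilon\in\cO_F^\times$ with
$[\varepsilon]\neq0$. Replacing $\varepsilon$ by a power, we may assume that
it is congruent to $1$ modulo the unique prime of $F$ above $p$. Let $r\geq0$
be such that
\begin{equation}\label{eq_r}
[\varepsilon]\notin p^{r+1}L^\flat .
\end{equation}
For $i\geq s$ define
\[
\theta_i=\delta_{i+r+1}(\varepsilon^{p^i}j)\in H^1(U,N_{i+r+1}),
\qquad D_i=(\PP^1)_{\theta_i}.
\]
By \eqref{eq_delta}, the cover $D_i\to\PP^1$ is totally ramified at every
point of $B(\ol\QQ)$. So $D_i$ is a good curve over $\ZZ[1/p]$. The next
three lemmas show that $D_i$ satisfies Theorem \ref{thm_curve} for all large
$i$.

\begin{lemma}
For every $i\geq s$, the curve $D_i$ has points over $\RR$ and over
$\QQ_\ell$ for all primes $\ell\neq p$.
\end{lemma}

\begin{proof}
The points of $B(\ol\QQ)$ are real, so $D_i(\RR)\neq\emptyset$ by Lemma
\ref{lem_cover}(ii). Put $m=i+r+1$. The Frobenius at $\ell$ acts on $N_m$ by
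$\ell\psi(\ell)$, so
\[
H^1(\ZZ_\ell,N_m)\cong\ZZ_p/(p^m,\ \ell\psi(\ell)-1).
\]
If $\ell\psi(\ell)\not\equiv1\pmod{p^{i+1}}$, this group is killed by $p^i$.
Then $\theta_i(2)=p^i\delta_m(\varepsilon)$ vanishes over $\QQ_\ell$, and the
point $t=2$ lifts.

Suppose that $\ell\psi(\ell)\equiv1\pmod{p^{i+1}}$. If $p\geq5$, reduction
modulo $p$ gives $\ell^{-1}\equiv1$, so $\psi(\ell)=1$. If $p=2$, then
$\psi(\ell)=\pm1$. In both cases $\ell\equiv\pm1\pmod{p^s}$. Thus $\ell$
splits completely in $F$, the set $B(\QQ_\ell)$ is nonempty, and Lemma
\ref{lem_cover}(ii) applies.
\end{proof}

\begin{lemma}
For all large $i$ we have $D_i(\QQ_p)\neq\emptyset$.
\end{lemma}

\begin{proof}
The algebra $F_p=F\otimes\QQ_p$ is a field, Galois over $\QQ_p$ with group
$\Delta$. The logarithm is injective on $W=1+p^2\cO_{F_p}$. For $x\in W$ put
\[
\lambda(x)=\sum_\sigma\psi(\sigma)\,\sigma(\log x).
\]
This lies in the $\psi^{-1}$-eigenspace $\mathcal L\subset F_p$, which has
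dimension one over $\QQ_p$ by the normal basis theorem.

Let $W'\subseteq W$ be the open subgroup of $n$-th powers. We claim that
\begin{equation}\label{eq_lambda}
x\in W',\ \lambda(x)=0\quad\Longrightarrow\quad
\delta_m(x)=0\text{ in }H^1(\QQ_p,N_m)\text{ for all }m.
\end{equation}
Indeed, write $x=y^n$ with $y\in W$. Then $\lambda(y)=0$, so
$\prod\sigma(y)^{\psi(\sigma)}=1$. By \eqref{eq_delta}, the class
$\delta_m(y)$ vanishes over $F_p$. It is therefore killed by $n$, which
proves \eqref{eq_lambda}.

For $t\in\QQ_p$ near $2$ we have $j(t)\in W'$. The analytic map
$t\mapsto\lambda(j(t))\in\mathcal L$ vanishes at $2$, and its derivative
there is the algebraic number
\[
c=\sum_\sigma\frac{\psi(\sigma)}{2-\sigma(\eta)}.
\]
Embed the field generated by $\eta$ and the values of $\psi$ in $\CC$, with
$\eta\mapsto2\cos(2\pi/p^s)$. Then $\psi$ becomes an even Dirichlet character
$\chi$. Using $\pi^2/\sin^2(\pi z)=\sum_{\nu\in\ZZ}(z+\nu)^{-2}$, we see that
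$c$ becomes
\[
\frac12\sum_{a\in(\ZZ/p^s)^\times}\frac{\chi(a)}{4\sin^2(\pi a/p^s)}
=\frac{p^{2s}}{4\pi^2}L(2,\chi)\neq0 .
\]
So every neighbourhood of $2$ is mapped onto a neighbourhood of $0$ in
$\mathcal L$. Since $\varepsilon^{p^i}\to1$ in $F_p$, for large $i$ there is
$t\in\QQ_p$ with $\varepsilon^{p^i}j(t)\in W'$ and
$\lambda(\varepsilon^{p^i}j(t))=0$. By \eqref{eq_lambda} we get
$\theta_i(t)=0$.
\end{proof}

\begin{lemma}
For all large $i$ we have $D_i(k)=\emptyset$.
\end{lemma}

\begin{proof}
The image of $\theta_i$ in $H^1(U,N_1)$ is $\delta_1(j)$, which does not
depend on $i$. It defines a cover of degree $p$ with $n\geq6$ branch points,
and this cover has finitely many $k$-points. As $B(k)=\emptyset$, the images
in $\PP^1$ of all the sets $D_i(k)$ lie in one finite set
$\Sigma\subset U(k)$.

Suppose that $t\in\Sigma$ lifts to $D_i(k)$ for infinitely many $i$. For
those $i$, formula \eqref{eq_delta} gives
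\[
[j(t)]+p^i[\varepsilon]\in p^{i+r+1}L^\flat .
\]
Then $[j(t)]$ is divisible by arbitrarily large powers of $p$, so it is zero.
Hence $[\varepsilon]\in p^{r+1}L^\flat$, contrary to \eqref{eq_r}.
\end{proof}

\subsection{The case $p=3$}
We use iterated Kummer covers of $\PP^1\setminus\{0,1,\infty\}$, of the kind
studied by Anderson and Ihara \cite{AI}. Let $\Phi_N$ be the $N$-th
cyclotomic polynomial. With $v=1-u^9$, define polynomials in $u$ by
\[
G_0=\Phi_3(u),\qquad G_1=\Phi_9(u),\qquad G_2=v^2+v+1,\qquad
G_3=3v^6-3v^3+1 .
\]
The degree of $G_j$ is $2\cdot3^j$.

\begin{lemma}\label{lem_tower}
The zero scheme of $G_0G_1G_2G_3$ is finite \'etale over $\ZZ[1/3]$ and is
contained in $V=\PP^1_{\ZZ[1/3]}\setminus\{0,1,\infty\}$.
\end{lemma}

\begin{proof}
The scheme $Z=\{\Phi_3=0\}\subset V$ is finite \'etale over $\ZZ[1/3]$. Each
of the maps
\[
\beta_1(z)=z^3,\qquad\beta_2(z)=1-z^3,\qquad\beta_3(z)=1-z^{-3}
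\]
is a finite \'etale cover $V\setminus Z\to V$. The zero scheme in question is
\[
Z\sqcup\beta_1^{-1}\bigl(Z\sqcup\beta_2^{-1}(Z\sqcup\beta_3^{-1}Z)\bigr).
\qedhere
\]
\end{proof}

For $j=1,2,3$ put $g_j=G_j/G_0^{3^j}$. We record the values
\begin{equation}\label{eq_values}
\begin{array}{c|ccc}
u&0&\infty&-1\\ \hline
(g_1,g_2,g_3)&(1,3,1)&(1,1,3)&(1,7,169).
\end{array}
\end{equation}

\begin{lemma}\label{lem_torsion}
Let $s$ be large enough in terms of $k$. If $x\in\PP^1(k)$ and $u=x^{3^s}$,
then $u$ is not a root of any $G_j$, and $g_1(u),g_2(u),g_3(u)$ are not all
roots of unity.
\end{lemma}

\begin{proof}
For $u=0,\infty$ this follows from \eqref{eq_values}. Only finitely many
$u\in k^\times$ are roots of some $G_j$ or satisfy $g_1(u)\in\mu(k)$. For
large $s$, those among them which are $3^s$-th powers in $k$ are roots of
unity of order prime to $3$. So we may assume that $u$ is such a root of
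unity.

Clearly $G_0(u)G_1(u)\neq0$. Also $G_2\equiv u^{18}$ and $G_3\equiv1$ modulo
$3$, so $G_2(u)G_3(u)\neq0$. Suppose that $g_1(u)$ is a root of unity. Since
$g_1(1)=1/9$, we have $u\neq1$ and
\[
g_1(u)=\frac{(u^9-1)(u-1)^3}{(u^3-1)^4}.
\]
Embed $k$ in $\CC$ and put $\lambda_\nu=\log|u^{3^\nu}-1|$. The numbers
$u^{3^\nu}$ are conjugates of $u$, so $|g_1(u^{3^\nu})|=1$. This says that
$\lambda_{\nu+2}-4\lambda_{\nu+1}+3\lambda_\nu=0$. A periodic solution of
this recurrence is constant. Thus $|u^3-1|=|u-1|$, so $u^3=u^{\pm1}$ and
$u\in\{-1,\pm\sqrt{-1}\}$. But $g_2(-1)=7$ and
$|g_2(\pm\sqrt{-1})|=\sqrt{13}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_curve} for $p=3$]
Fix $s$ as in Lemma \ref{lem_torsion}. Let $B\subset\PP^1_{\ZZ[1/3]}$ be the
zero scheme of $\prod_jG_j(x^{3^s})$, and let $U$ be its complement. By
Lemmas \ref{lem_tower} and \ref{lem_torsion}, $B$ is finite \'etale over
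$\ZZ[1/3]$ and $B(k)=\emptyset$.

Put $a_2=3^{s+1}$. As $169$ generates the $\ZZ_3$-module $1+3\ZZ_3$, there is
$a_3\in\ZZ_3$ with $7^{a_2}169^{a_3}=1$. It is irrational, because $7$ and
$169$ are multiplicatively independent. Choose $a_1\in\ZZ_3^\times$ such that
$a_1,a_2,a_3$ are linearly independent over $\QQ$. Let
$\theta_m\in H^1(U,\mu_{3^m})$ be the Kummer class of
\[
\prod_{j=1}^3g_j(x^{3^s})^{a_j},
\]
and put $D_m=(\PP^1)_{\theta_m}$. Since $a_1$ is a unit, this cover is
totally ramified at the primitive $3^{s+2}$-th roots of unity. So $D_m$ is a
good curve over $\ZZ[1/3]$.

The cover has odd degree, so $D_m(\RR)\neq\emptyset$. By \eqref{eq_values}
and the choice of $a_3$, the point $x=-1$ lifts over $\QQ_3$. Let $\ell\neq3$
be prime. If $\ell\equiv1\pmod{3^{s+2}}$, a totally ramified point is defined
over $\QQ_\ell$. Otherwise $\ZZ_\ell^\times/\ZZ_\ell^{\times3^m}$ is killed
by $a_2$. Then $\theta_m(0)$, which is the class of $3^{a_2}$, vanishes over
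$\QQ_\ell$. Hence $D_m(\bfA_\QQ)\neq\emptyset$ for every $m$.

The curves $D_m$ form a tower, and $D_1(k)$ is finite. If no $D_m(k)$ were
empty, some $x\in U(k)$ would lift to all of them. We would then have
\[
\sum_j g_j(x^{3^s})\otimes a_j=0\quad\text{in }k^\flat .
\]
The group $k^\times/\mu(k)$ is free abelian and the $a_j$ are linearly
independent over $\QQ$, so each $g_j(x^{3^s})$ would be a root of unity. This
contradicts Lemma \ref{lem_torsion}.
\end{proof}

\section{Torsors under tori}\label{tori}

We first need an extension, unramified outside $p$, in which even the places
above $p$ have small decomposition groups.

\begin{lemma}\label{lem_field}
There is a finite Galois extension $M/k$, unramified at all finite places not
above $p$, such that every decomposition group has index divisible by $p$ in
$G=\Gal(M/k)$.
\end{lemma}

\begin{proof}
The class number $h$ of $\QQ(\mu_{p^n})$ tends to infinity with $n$
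\cite[Theorem 4.20]{Wash}. Choose $n\geq2$ with $h>2[k:\QQ]+4$. Let $H$ be
the Hilbert class field of $\QQ(\mu_{p^n})$, and put $F=kH$ and
$e=[\QQ(\mu_{p^n}):\QQ]$. The prime of $\QQ(\mu_{p^n})$ above $p$ is
principal, so it splits completely in $H$. Hence for every place $w\mid p$ of
$F$ we have
\begin{equation}\label{eq_degrees}
[F_w:\QQ_p]+2\leq[k:\QQ]e+2<he/2\leq[F:\QQ]/2 .
\end{equation}

Let $M$ be obtained from $F$ by adjoining the $p$-th roots of all units. It
is Galois over $k$ and unramified at the finite places not above $p$. The
field $F$ is totally imaginary and contains $\mu_p$, so $P=\Gal(M/F)$ is an
elementary abelian $p$-group of rank $[F:\QQ]/2$. A decomposition group in
$P$ is cyclic if $w\nmid p$. If $w\mid p$, its rank is at most
$\dim F_w^\times/F_w^{\times p}=[F_w:\QQ_p]+2$. By \eqref{eq_degrees}, no
decomposition group $D\subseteq G$ contains $P$. As $P$ is normal, $[G:D]$ is
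divisible by $[P:P\cap D]$, and hence by $p$.
\end{proof}

The finite module in the next proof is that of Serre's example
\cite[III, \S4.7]{Serre}.

\begin{prop}\label{prop_torsor}
There are an $R$-torus $T$ and a $T$-torsor $E$ over $R$ such that:
\begin{enumerate}[\upshape (i)]
\item $E(k_v)\neq\emptyset$ for all places $v$, and $E(k)=\emptyset$;
\item the class of $E$ in $H^1(R,T)$ has $p$-power order;
\item $\Br\ol E/\Br k$ is a finite $p$-group.
\end{enumerate}
\end{prop}

\begin{proof}
Take $M$ and $G$ as in Lemma \ref{lem_field}, and let $q$ be the largest
power of $p$ dividing $|G|$. Let $I$ be the kernel of the augmentation
$(\ZZ/q)[G]\to\ZZ/q$, and choose an exact sequence of $G$-modules
\[
0\to\Lambda\to\ZZ[G]^a\to I\to0 .
\]
For every subgroup $D\subseteq G$, dimension shifting gives
\[
H^2(D,\Lambda)\cong H^1(D,I)\cong\hat H^0(D,\ZZ/q)=\ZZ/\gcd(q,|D|),
\]
and the restriction maps are the natural projections. By Lemma
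\ref{lem_field}, the element $q/p\in H^2(G,\Lambda)=\ZZ/q$ vanishes on all
decomposition groups. Inflation to $H^2(k,\Lambda)$ is injective, since
$H^1(M,\Lambda)=0$. So $\Sha^2(k,\Lambda)$ has an element of order $p$.

Let $T$ be the torus with $\hat T=\Lambda$. It is defined over $R$, because
$\cO_M[1/p]$ is \'etale over $R$. The finite groups $\Sha^1(k,T)$ and
$\Sha^2(k,\hat T)$ are dual \cite[I, Theorem 4.20]{Milne}, so $\Sha^1(k,T)$
has an element $\xi$ of order $p$. A torsor representing $\xi$ extends over a
nonempty open subset of $\Spec R$. At each of the finitely many remaining
places it is trivial over $k_v$, and we glue it to the trivial torsor over
$\cO_v$. Thus $\xi$ lifts to $H^1(R,T)$. This group is torsion, being killed
by $|G|$ times the class number of $M$. Let $E$ be the $p$-primary component
of a lift. Then (i) and (ii) hold, and (iii) follows from Lemma
\ref{lem_compact}(ii).
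\end{proof}

\begin{thm}\label{thm_toric}
There is a good $R$-scheme $X$ with geometrically rational fibres such that
$X(\bfA_k)\neq\emptyset$ and $X(\bfA_k)^{\Br}=\emptyset$.
\end{thm}

\begin{proof}
Take $X=\ol E$. It has adelic points, and $X(k)=\emptyset$ by Lemma
\ref{lem_compact}(i). By Sansuc \cite[Corollaire 8.7]{Sansuc}, the
Brauer--Manin obstruction is the only obstruction to the Hasse principle for
smooth compactifications of torsors under tori.
\end{proof}

\section{Insufficiency of the \'etale Brauer--Manin obstruction}
\label{insuff}

\begin{thm}\label{thm_insuff}
There is a good $R$-scheme $X$ with $X(k)=\emptyset$ and
$X(\bfA_k)^{\etBr}\neq\emptyset$.
\end{thm}

We follow Poonen's strategy \cite{PoonenInsuff}: $X$ is fibred over a curve
with finitely many rational points, and the Brauer classes which obstruct
points on the fibres do not extend to $X$. To keep good reduction, we replace
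his Ch\^atelet surface bundle by an isotrivial family of toric varieties with
monodromy group $\mu_p^r$.

Let $T$ and $E$ be as in Proposition \ref{prop_torsor}. Fix $r\geq2$ such
that $d=p^r$ kills the class of $E$ in $H^1(R,T)$, and put $A=\mu_p^r$. This
is a finite \'etale $R$-group of order $d$.

\subsection{The base curve}

\begin{lemma}\label{lem_base}
There are a good $R$-curve $C$ with $C(k)\neq\emptyset$ and a cover
$C'=C_\theta\to C$ with group $A$ such that:
\begin{enumerate}[\upshape (i)]
\item the inertia groups generate $A(\ol\QQ)$;
\item every $P\in C(k)$ lies outside the branch locus, and $\theta(P)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\geq1$ put
\[
h_n(x)=\Phi_{p^{n+1}}(x)/\Phi_{p^n}(x)^p=h_1(x^{p^{n-1}}).
\]
The zeros of $h_n$ are simple, and $h_n(0)=h_n(\infty)=1$. Its divisor is
supported on the roots of unity of order $p^n$ and $p^{n+1}$, which form a
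finite \'etale $R$-scheme. These supports are disjoint for indices differing
by at least $2$.

The cover $y^p=h_3(x)$ has at least six branch points. So its $k$-points lie
over a finite set $\Sigma\subset\PP^1(k)$. Put
$\Sigma_0=\{0,\infty\}\cup\mu(k)$. For $x\in\Sigma\setminus\Sigma_0$ the
powers $x^{p^{n-1}}$ are distinct, whereas $h_1$ takes values in $\mu(k)$ at
only finitely many points. We may therefore choose $n\geq5$, and then $m$,
such that $h_n(x)$ is not a $p^m$-th power in $k$ for any
$x\in\Sigma\setminus\Sigma_0$. Let $C\to\PP^1$ be the cover
\[
y^p=h_3(x),\qquad z^{p^m}=h_n(x).
\]
By Lemma \ref{lem_cover} it is a good $R$-curve. It has a $k$-point above
$0$, and all its $k$-points lie above $\Sigma_0$.

Let $j\geq n+2$ be such that $p^j$ does not divide $|\mu(k)|$. If
$x\in\mu(k)$ and $\zeta$ has order $p^j$ or $p^{j+1}$, then the order of
$x/\zeta$ is divisible by $p$, so $x-\zeta$ is a unit away from $p$. Thus
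$h_j(x)\in R^\times$ for all $x\in\Sigma_0$. Since $\Sigma_0$ and
$R^\times/R^{\times p}$ are finite, we can find $2r$ such indices
$j_1,\dots,j_{2r}$, any two differing by at least $2$, for which the maps
$h_{j_i}:\Sigma_0\to R^\times/R^{\times p}$ all coincide. Put
$f_i=h_{j_{2i-1}}/h_{j_{2i}}$, and let $\theta$ be the Kummer class of
$(f_1,\dots,f_r)$ on $C$.

The map $C\to\PP^1$ is \'etale over the zeros and poles of the $f_i$. So
their preimage is finite \'etale over $R$, and each $f_i$ has a simple zero
on $C$ at which the others are invertible. This gives (i). For
$x\in\Sigma_0$ each $f_i(x)$ is a nonzero $p$-th power, which gives (ii).
\end{proof}

\subsection{The fibre and the total space}
Let $d_*E$ be the push-out of $E$ along $d:T\to T$. By the choice of $r$ it
has a section over $R$. Summing coordinates gives morphisms
\[
\Res_{A/R}T_A\to T,\qquad\Res_{A/R}E_A\to d_*E .
\]
Both are invariant under the translation action of $A$, which permutes the
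coordinates. Let $T_Y$ be the kernel of the first, and let $Y$ be the fibre
of the second over a chosen section. Then $Y$ is a torsor under the torus
$T_Y$, and $A$ acts compatibly on $T_Y$ and $Y$. Let $\ol Y$ be an
$A$-equivariant compactification as in Lemma \ref{lem_compact}.

Write $A=\Spec R\sqcup A^*$, where the first piece is the identity section.
The coordinate at the identity is a morphism $Y\to E$. Hence
$Y(k)=\emptyset$, and so $\ol Y(k)=\emptyset$. The other coordinates give an
isomorphism $Y\cong\Res_{A^*/R}E_{A^*}$. Let
\[
\iota:E\to Y
\]
be the morphism corresponding to the diagonal.

Put $X_0=(\ol Y\times_RC')/A$. It is projective over $R$ and maps to
$C'/A=C$. By Lemma \ref{lem_base}(ii), its fibre over any $P\in C(k)$ is
isomorphic to $\ol Y_k$. Therefore
\begin{equation}\label{eq_nopoint}
X_0(k)=\emptyset .
\end{equation}

\begin{lemma}\label{lem_resolve}
There is a birational morphism $X\to X_0$ with $X$ a good $R$-scheme.
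\end{lemma}

\begin{proof}
We use the following theorem of Bergh \cite[Theorem 1.2]{Bergh}. Given a
smooth algebraic stack of finite presentation over a quasi-compact scheme,
with finite inertia and diagonalizable stabilizers, there is a sequence of
blow-ups in smooth centres of positive codimension and of root constructions
along smooth divisors after which the coarse space is smooth over the base.

Apply this to $[(\ol Y\times_RC')/A]$, whose coarse space is $X_0$, and let
$X$ be the resulting coarse space. A root construction does not change the
coarse space, and a blow-up induces a projective birational morphism of
coarse spaces. So $X$ is smooth and projective over $R$. Its generic fibre is
geometrically integral, and hence so are all its fibres.
\end{proof}

\subsection{Invariant Brauer classes}
Put $k'=k(\mu_p)$. Over $k'$ the group $A$ is constant, and we write it
additively.

\begin{lemma}\label{lem_invariant}
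Let $\alpha\in\Br\ol Y$ be a class whose image in $\Br\ol Y_{k'}/\Br k'$ is
$A$-invariant. Then $\iota^*\alpha$ comes from $\Br k$.
\end{lemma}

\begin{proof}
Over $k'$ the lattice $\hat T_Y$ is the quotient of
$\bigoplus_{a\in A}\hat T$ by the diagonal, which is a direct summand as a
Galois module. So, with $H=H^2(k',\hat T)$, the group $H^2(k',\hat T_Y)$
consists of the functions $A\to H$ modulo constant functions.

Let $\beta:A\to H$ represent the image of $\alpha$ under the map of Lemma
\ref{lem_compact}(iii), normalized by $\beta(0)=0$. Invariance means that
$\beta(a+b)-\beta(a)$ does not depend on $a$. So $\beta$ is a homomorphism.
The map $T\to T_Y$ underlying $\iota$ is the identity in every coordinate
$a\neq0$. Hence the image of $\iota^*\alpha$ in $H$ is
\[
\sum_{a\neq0}\beta(a)=\beta\Bigl(\sum_{a\in A}a\Bigr)=0,
\]
where we use that $A\cong(\ZZ/p)^r$ with $r\geq2$.

Thus $\iota^*\alpha\in\Br\ol E$ becomes constant over $k'$. Its class in
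$\Br\ol E/\Br k$ is then killed by $[k':k]$, which is prime to $p$. By
Proposition \ref{prop_torsor}(iii) this class is zero.
\end{proof}

\begin{lemma}\label{lem_constant}
Let $D$ be a smooth projective geometrically integral $k'$-curve, and let
$\alpha\in\Br(\ol Y_{k'}\times D)$. For $Q\in D(k')$, the class of
$\alpha|_{\ol Y\times Q}$ in $\Br\ol Y_{k'}/\Br k'$ does not depend on $Q$.
\end{lemma}

\begin{proof}
Put $\Pi=\Pic\ol Y_{\ol\QQ}$. The fibres of the projection $\pi$ to $D$ are
smooth, projective and geometrically rational. So $R^2\pi_*\Gm=0$, and
$R^1\pi_*\Gm$ is the pullback to $D$ of the Galois module $\Pi$. The Leray
spectral sequence attaches to $\alpha$ a class in $H^1(D,\Pi)$. Its value at
$Q$ is the image of $\alpha|_{\ol Y\times Q}$ under the injection
$\Br\ol Y_{k'}/\Br k'\hookrightarrow H^1(k',\Pi)$. As $\Pi$ is a lattice,
$H^1(D_{\ol\QQ},\Pi)=0$. So every class in $H^1(D,\Pi)$ comes from
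$H^1(k',\Pi)$.
\end{proof}

\subsection{Proof of the insufficiency}
We show that the scheme $X$ of Lemma \ref{lem_resolve} satisfies Theorem
\ref{thm_insuff}. By \eqref{eq_nopoint} it has no $k$-point. In the rest of
the proof all schemes are replaced by their generic fibres.

Fix $P\in C(k)$ and $P'\in C'(k)$ above it. The point $P'$ identifies the
fibre of $X_0$ over $P$ with $\ol Y$. This fibre is a divisor along which
$X_0$ is smooth, so $X\to X_0$ is an isomorphism at its generic point. We
obtain a dense open subset $Y^\circ\subseteq Y$ and a morphism
$Y^\circ\to X$ over $P$.

For each place $v$ choose $e_v\in E(k_v)$. The group $\Br\ol Y/\Br k$ is
finite and evaluation of Brauer classes is locally constant. So we can choose
$y_v\in Y^\circ(k_v)$ with
\begin{equation}\label{eq_close}
\gamma(y_v)=\gamma(\iota(e_v))\qquad\text{for all }\gamma\in\Br\ol Y .
\end{equation}
As $X$ is proper, $(y_v)$ defines a point of $X(\bfA_k)$. We claim that it
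lies in $X(\bfA_k)^{\etBr}$.

Let $Z\to X$ be a torsor under a finite $k$-group. A dominant morphism of
smooth projective complex varieties with rationally connected general fibre
induces an isomorphism of fundamental groups \cite[Theorem 5.2]{Kollar}.
Applying this to $X\to C$, we see that $Z$ is pulled back from a torsor over
$C$. After twisting, that torsor has a $k$-point $P''$ above $P$. Let $C''$
be its connected component containing $P''$. Then $X''=X\times_CC''$ is a
component of the twisted $Z$, and $P''$ lifts $Y^\circ\to X$ to a morphism
$Y^\circ\to X''$. It remains to show that the image of $(y_v)$ in
$X''(\bfA_k)$ is orthogonal to every $\alpha\in\Br X''$.

Put $D=C'\times_CC''$ and $Q=(P',P'')\in D(k)$. Since $C''\to C$ is \'etale,
the inertia groups of $D\to C''$ still generate $A(\ol\QQ)$. So $D$ is a
smooth projective geometrically integral curve. Pulling $\alpha$ back along
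the $A$-invariant rational map $\ol Y\times D\dashrightarrow X''$, we get an
$A$-invariant class $\tilde\alpha\in\Br(\ol Y\times D)$. Its restriction
$\gamma=\tilde\alpha|_{\ol Y\times Q}$ agrees with $\alpha$ on $Y^\circ$. For
$a\in A(k')$, invariance and Lemma \ref{lem_constant} give
\[
\gamma=a^*\bigl(\tilde\alpha|_{\ol Y\times aQ}\bigr)=a^*\gamma
\qquad\text{in }\Br\ol Y_{k'}/\Br k' .
\]
By Lemma \ref{lem_invariant}, the class $\iota^*\gamma$ comes from $\Br k$.
Using \eqref{eq_close} and the reciprocity law, we conclude that
\[
\sum_v\inv_v\alpha(y_v)=\sum_v\inv_v(\iota^*\gamma)(e_v)=0 .
\]
This proves the claim, and with it Theorem \ref{thm_insuff}. \qed

\section{Comparison with schemes over the integers}\label{integers}

The following consequences of known theorems show that, over $\QQ$, each of
our constructions needs its bad prime.

\begin{prop}\label{prop_Z}
Let $X$ be a good $\ZZ$-scheme.
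\begin{enumerate}[\upshape (i)]
\item There is no nonconstant morphism from $X_\QQ$ to a curve of positive
genus. In particular, if $X$ is a curve, it has genus zero.
\item If $X_\QQ$ is geometrically rational, then $\Br X/\Br\QQ=0$.
\end{enumerate}
\end{prop}

\begin{proof}
The $\ell$-adic cohomology of $X_{\ol\QQ}$ is unramified at all primes other
than $\ell$. So the Albanese variety of $X_\QQ$ has good reduction
everywhere, and it is trivial by \cite{Fontaine}. This gives (i). In (ii),
$\Pic X_{\ol\QQ}$ is a lattice which embeds in
$H^2(X_{\ol\QQ},\ZZ_\ell(1))$ for every $\ell$. It is therefore unramified at
all primes, and the Galois action on it is trivial by Minkowski's theorem.
Hence $H^1(\QQ,\Pic X_{\ol\QQ})=0$. Since $\Br X_{\ol\QQ}=0$, (ii) follows.
\end{proof}

\begin{cor}\label{cor_N}
Let $N\geq1$. The Hasse principle holds for all good curves over $\ZZ[1/N]$
if and only if $N=1$.
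\end{cor}

\begin{proof}
For $N=1$, use Proposition \ref{prop_Z}(i) and the Hasse principle for
conics. For $N>1$, apply Theorem \ref{thm_curve} with $k=\QQ$ and a prime
$p\mid N$.
\end{proof}

\end{document}
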